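\documentclass[a4paper,british]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{babel}
\usepackage{mathtools,amsmath,amsthm,amssymb,enumerate}

\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\tilde}{\widetilde}

\begin{document}
\title{Finite-time blow-up for the semistatic quasilinear Maxwell equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.} The semistatic Maxwell equations with a strongly monotone constitutive law are globally well-posed in a Hilbert space setting. We show that in three dimensions their solutions need not be classical. There is a smooth, Lipschitz-continuous, strongly monotone law, independent of space and time, for which a smooth solution becomes singular in finite time: the magnetic field develops a discontinuity and the electric field becomes unbounded. The singularity is self-similar. It can be produced in the interior of a conductor, starting from rest, by a smooth compactly supported current.\medskip

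\textbf{Keywords:} Maxwell's equations, eddy currents, monotone material laws, blow-up, self-similar solutions\medskip

\textbf{2020 MSC:} 35Q61, 35B44, 35K59, 47H05

\section{Introduction}

Building on the approach of Picard \cite{Pi}, Trostorff \cite{Tr} established well-posedness and causality for differential inclusions governed by $\partial_t\mathcal M+\mathcal N+\mathcal A$ with a maximal monotone relation $\mathcal A$. The application given there is the semistatic Maxwell system, which for conductivity $1$ reads
\begin{equation}
E-\curl H=-J,\qquad \partial_tB+\curl E=0,\qquad \dive B=0,\qquad B=Z(H).\label{eq:max}
\end{equation}
Here $J$ is a given current and $Z$ is strongly monotone. An earlier weak solution theory for \eqref{eq:max} is due to Milani and Picard \cite{MP}, and the system had been derived as a singular limit of the full quasilinear Maxwell equations in \cite{Mi}.

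The solution in \cite{Tr} is obtained by passing to the closure of a relation. This leaves the question whether it is a classical solution if $Z\colon\R^3\to\R^3$ and $J$ are smooth. There are good reasons to expect so. The stationary version of \eqref{eq:max} is locally a scalar elliptic equation for a magnetic potential, so it has smooth solutions by the theorem of De Giorgi and Nash, in contrast to general elliptic systems \cite{SY,MS}. For linear laws, the same scalar structure gives H\"older continuity of $H$ in the time-dependent problem, even if the conductivity is merely measurable in space \cite{KKM,FFV}. Moreover, strongly monotone parabolic systems $\partial_tu=\dive A(\nabla u)$ are regular in two space dimensions \cite{NS}. Solvability and regularity in an $L_2$-setting for isotropic nonlinear laws are treated in \cite{CRS}.

We prove that the answer is nevertheless negative. We construct a smooth, Lipschitz-continuous, strongly monotone law $Z$ and a solution of \eqref{eq:max} with $J=0$ which is smooth for $t<0$, while at $t=0$ the fields $B$ and $H$ are discontinuous and $E$ is unbounded (Theorem \ref{thm:main}). The singularity also occurs in the boundary value problem of \cite{MP,Tr}, with a smooth compactly supported current (Theorem \ref{thm:bvp}). Thus, for the class of laws considered there, the weak solution theory cannot be improved to a classical one.

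Singularities arising from smooth data are known for parabolic systems whose coefficients are designed as functions of $(x,t)$ or of the unknown; see Star\'a, John and Mal\'y \cite{SJM}, Mooney \cite{Mo1,Mo2} and the recent article \cite{AEK}. We are not aware of an earlier example for \eqref{eq:max}. As in \cite{Mo1}, we look for a backward self-similar solution, and as in \cite{SY,MS,Mo1} we construct the solution first and read off the nonlinearity afterwards. The quasilinear example in \cite{Mo1} relies on a freely chosen coupling of the derivatives and on additional components of the unknown. Neither is available for \eqref{eq:max}, where the only freedom is one mapping of $\R^3$. There is also no reduction to a radial profile, since a smooth radial solenoidal field vanishes.

The mechanism used here is the following. Where $B$ is very large compared with $H$, it hardly moves, and the material law then essentially prescribes the direction of $H$. The modulus of $H$ obeys a scalar diffusion equation with a potential of size $|x|^{-2}$. We find a direction field for which this potential overcomes the diffusion, and we connect it to a smooth core at the origin without losing monotonicity.

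Section 2 collects some tools. In Section 3 we state the main theorem and reduce it to the existence of a profile in the meridian plane. The homogeneous building blocks of this profile are constructed in Section 4 and are put together in Section 5. The last section deals with the boundary value problem.

\section{Preliminaries}

All functions are real. The letters $c$ and $C$ denote positive constants which may change from line to line. We fix a smooth function $\chi\colon\R\to[0,1]$ which equals $1$ on $[-1,1]$ and vanishes outside $]-2,2[$.

\begin{defn*}
A \emph{material law} is a smooth, Lipschitz-continuous mapping $Z\colon\R^3\to\R^3$ with $Z(0)=0$ and
\[
(Z(v)-Z(w))\cdot(v-w)\geq c|v-w|^2\quad(v,w\in\R^3).
\]
\end{defn*}

For $y\in\R^d$ we write $r=|y|$, $\tau=\log r$, $\partial_\tau=y\cdot\nabla$ and $\langle y\rangle=\sqrt{1+r^2}$. The coordinate $X=y/\langle y\rangle$ identifies $\R^d$ with the open unit ball, whose closure we denote by $\overline{\R^d}$. Near the sphere at infinity, $r^{-2}$ and $y/r$ are smooth coordinates. Let $\OO^k$ be the class of functions $F$ for which $\langle y\rangle^{-k}F$ is smooth on $\overline{\R^d}$. Equivalently,
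\[
(x,t)\mapsto(-2t)^{k/2}F\bigl(x/\sqrt{-2t}\bigr)
\]
extends smoothly to
\[
Q\coloneqq(\R^d\times{]-\infty,0]})\setminus\{(0,0)\},
\]
because $y=x/\sqrt{-2t}$ corresponds to $X=x/\sqrt{|x|^2-2t}$. Differentiating in $x$ and $t$, we see that $\partial_j$ maps $\OO^k$ to $\OO^{k-1}$ and that $\partial_\tau-k$ maps $\OO^k$ to $\OO^{k-2}$. Invertible linear maps of $\R^d$ extend to diffeomorphisms of $\overline{\R^d}$.

\begin{defn*}
For $X,X'\in\overline{\R^d}$ we abbreviate $[F]\coloneqq F(X)-F(X')$. A pair $(b,h)$ of smooth mappings $\overline{\R^d}\to\R^d$ is \emph{coercive}, if
\[
[b]\cdot[h]\geq c|X-X'|^2\quad(X,X'\in\overline{\R^d}).
\]
By $\d b\cdot\d h$ we denote the quadratic form $e\mapsto\partial_eb\cdot\partial_eh$ on tangent vectors.
\end{defn*}

Every coercive pair comes from a material law. The proof uses the Cayley transform of Minty \cite{Min}.

\begin{lem}\label{lem:law}
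Let $(b,h)$ be a coercive pair on $\overline{\R^3}$ with $b(0)=h(0)=0$. Then there is a material law $Z$ with $b=Z(h)$ and $Z(v)=v$ for large $|v|$.
\end{lem}

\begin{proof}
We extend $b$ and $h$ smoothly to a slightly larger ball, on which the pair is still coercive. Then $p\coloneqq b+h$ is a diffeomorphism of this open ball onto a bounded open set $O$. Since
\[
|[b-h]|^2=|[p]|^2-4[b]\cdot[h],
\]
the smooth mapping $(b-h)\circ p^{-1}$ is a strict contraction on $O$. We extend it by Kirszbraun's theorem, compose it with the projection onto a large ball, and multiply it by a cut-off function with small gradient. This gives a compactly supported strict contraction $T_1$ of $\R^3$ extending $(b-h)\circ p^{-1}$. Let $\chi_0\in C_c^\infty(O;[0,1])$ equal $1$ on $p(\overline{\R^3})$ and let $T_2$ be a sufficiently fine mollification of $T_1$. Then $T\coloneqq\chi_0T_1+(1-\chi_0)T_2$ is a smooth strict contraction with compact support. Hence $1\pm T$ are bi-Lipschitz diffeomorphisms, and
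\[
Z(v)\coloneqq\tfrac12(1+T)\bigl((1-T)^{-1}(2v)\bigr)
\]
has the required properties. Its strong monotonicity follows from the polarisation identity used above.
\end{proof}

\begin{lem}\label{lem:global}
Let $b,h\colon\overline{\R^2}\to\R^2$ be smooth. Assume that $\d b\cdot\d h$ is positive definite on $\overline{\R^2}$ and that $[b]\cdot[h]>0$ for any two distinct points at infinity. Then $(b,h)$ is coercive.
\end{lem}

\begin{proof}
The mapping $h$ is a local diffeomorphism and maps the boundary circle injectively onto a Jordan curve. Counting preimages by the degree, we find that $h$ is a homeomorphism onto the closed Jordan domain $\mathcal K$. Let $v,v+e\in\mathcal K$ with $e\neq0$. The function $t\mapsto e\cdot b(h^{-1}(v+te))$ increases strictly on each interval on which $v+te\in\mathcal K$. It also increases strictly between any two parameters with $v+te\in\partial\mathcal K$. Splitting $[0,1]$ at the first and the last such parameter, if there are any, we obtain $[b]\cdot[h]>0$ for all $X\neq X'$. The quadratic lower bound holds near the diagonal by positive definiteness and elsewhere by compactness.
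\end{proof}

The next observation is a form of Finsler's lemma. We mostly apply it to quadratic forms on a compact set of unit tangent vectors.

\begin{lem}\label{lem:finsler}
Let $G$ and $P\geq0$ be continuous functions on a compact space, with $G>0$ wherever $P=0$. Then $G+MP\geq c$ for all large $M$, with $c>0$ independent of $M$.
\end{lem}

\begin{proof}
We have $G\geq c$ on an open neighbourhood of the zero set of $P$, and $P\geq c$ outside it.
\end{proof}

Finally, we fix a smooth even function $m$ with $m(t)=|t|$ for $|t|\geq1$ and $m''>0$ on $]-1,1[$. The \emph{regularised maximum}
\[
\max\nolimits_\eps(v,w)\coloneqq\frac{v+w}2+\frac\eps2\,m\Bigl(\frac{v-w}\eps\Bigr)
\]
is smooth, convex and non-decreasing in both arguments. It equals $\max\{v,w\}$ if $|v-w|\geq\eps$.

\section{The main result}

In this section $Q=(\R^3\times{]-\infty,0]})\setminus\{(0,0)\}$.

\begin{thm}[Blow-up]\label{thm:main}
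There exist a material law $Z$, equal to the identity outside a ball, and smooth fields $E,B,H\colon Q\to\R^3$ which solve \eqref{eq:max} with $J=0$ and have the following properties.
\begin{enumerate}[(a)]
\item $B$ and $H$ are bounded and invariant under $(x,t)\mapsto(\lambda x,\lambda^2t)$ for $\lambda>0$. For each $t<0$, the three fields and all their derivatives are bounded on $\R^3$.
\item $B(\cdot,0)$ and $H(\cdot,0)$ are homogeneous of degree $0$ and injective on the unit sphere. In particular, they have no limit at $x=0$.
\item $E(\cdot,0)$ is homogeneous of degree $-1$ and not zero. Moreover, $\|E(\cdot,t)\|_\infty=C|t|^{-1/2}$, and the $L_3$-norm of $E(\cdot,t)$ on the unit ball tends to infinity as $t\to0-$.
\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}[(a)]
\item The singularity lies exactly at the threshold of the scalar regularity theory. For any material law, differentiating $\dive Z(H)=0$ gives
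\[
\dive\bigl(Z'(H)(\nabla H_k+\curl H\times e_k)\bigr)=0\quad(k=1,2,3).
\]
By \cite[Theorem 8.24]{GT}, local bounds for $H(\cdot,t)$ in $L_2$ and for $\curl H(\cdot,t)$ in $L_p$ with $p>3$ therefore yield a local H\"older bound for $H(\cdot,t)$. In our example $|\curl H|\leq C/|x|$, so that $\curl H$ stays bounded in weak $L_3$.
\item The theorem also applies to a magnetically linear conductor with a nonlinear Ohm's law. The proof provides a potential $\mathbf U$ with $H=\partial_t\mathbf U$ and $B=-\curl\curl\mathbf U$. The magnetic field $\mathsf h\coloneqq-\curl\mathbf U$ solves
\[
\partial_t\mathsf h+\curl Z^{-1}(\curl\mathsf h)=0,\qquad\dive\mathsf h=0,
\]
and its current density $\curl\mathsf h$ becomes discontinuous.
\item The law $Z$ is strongly monotone, which is the assumption in \cite{MP,Tr}. We do not show that it can be chosen as the gradient of a convex function, and we leave this more special case open.
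\end{enumerate}
\end{rem}

The solution is axisymmetric, and most of the work takes place in the meridian plane. We write $y=(\rho,z)\in\R^2$ and denote by $\vartheta$ the polar angle, measured from the $z$-axis. \emph{All mappings $u=(u_1,u_2)$ of the plane are assumed to have $u_1$ odd and $u_2$ even in $\rho$.} For $\kappa>0$ we set
\[
\LL u\coloneqq\bigl(\kappa(\Delta_\rho-\rho^{-2})u_1+\partial_z^2u_1,\ \Delta_\rho u_2\bigr),\qquad\Delta_\rho\coloneqq\partial_\rho^2+\rho^{-1}\partial_\rho.
\]
By the parity assumption, $\LL$ preserves smoothness and maps $\OO^2$ to $\OO^0$. With $u$ we associate the pair
\begin{equation}
b\coloneqq\LL u,\quad h\coloneqq(\partial_\tau-2)u,\qquad\text{which satisfies}\quad\partial_\tau b=\LL h.\label{eq:pair}
\end{equation}
The following proposition is proved in Sections 4 and 5.

\begin{prop}\label{prop:plane}
For some $\kappa>0$ there is $u\in\OO^2$ whose associated pair is coercive on $\overline{\R^2}$.
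\end{prop}

We first show how to pass to three dimensions.

\begin{prop}\label{prop:space}
There is a vector field $U\in\OO^2$ on $\R^3$ such that $(-\curl\curl U,(\partial_\tau-2)U)$ is coercive on $\overline{\R^3}$.
\end{prop}

\begin{proof}
Let $u$ be as in Proposition \ref{prop:plane}. Replacing $u$ by $(\sqrt\kappa\,u_1,u_2)(\rho,z/\sqrt\kappa)$, we may assume $\kappa=1$. Indeed, apart from the change of variables, this multiplies $h_1$ by $\sqrt\kappa$ and divides $b_1$ by $\sqrt\kappa$. Coercivity for two mirror points gives $b_1h_1\geq cX_1^2$. Possibly after changing the sign of $u_1$, the functions $b_1/X_1$ and $h_1/X_1$ are thus smooth and positive on $\overline{\R^2}$.

We use cylindrical coordinates $(\rho,\varphi,z)$ and set $U_0\coloneqq u_1e_\varphi+u_2e_3$. Since smooth even functions of $\rho$ are smooth functions of $\rho^2$, we have $U_0\in\OO^2$. Moreover,
\begin{align*}
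H_0&\coloneqq(\partial_\tau-2)U_0=h_1e_\varphi+h_2e_3,\\
B_0&\coloneqq-\curl\curl U_0=b_1e_\varphi+b_2e_3+q\,H_0\times e_3,
\end{align*}
where $q\coloneqq-\partial_\rho\partial_zu_2/h_1$ is smooth on $\overline{\R^2}$. Consider two points of $\overline{\R^3}$ with meridian coordinates $X,X'$, where $X_1,X_1'\geq0$, and with azimuthal difference $\varphi$. Values at the second point carry a prime. Put $N\coloneqq(1-\cos\varphi)h_1h_1'$. The distance $d$ of the two points satisfies $d^2\leq C(|X-X'|^2+N)$, and
\begin{align}
[B_0]\cdot[H_0]&\geq[b]\cdot[h]+(1-\cos\varphi)(b_1h_1'+b_1'h_1)-|[q]|\,h_1h_1'|\sin\varphi|\nonumber\\
&\geq c|X-X'|^2-CN.\label{eq:lift1}
\end{align}

We compensate the last term by a strong azimuthal induction. Let $w\coloneqq\rho/h_1\in\OO^1$, so that $w\geq c\langle y\rangle$. For $0<\delta\leq1$ put
\[
S\coloneqq\sqrt{\rho^2+\delta^2w^2},\qquad U_\delta\coloneqq S\,e_3\times y\in\OO^2.
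\]
This field is solenoidal. With $\Delta_5\coloneqq\Delta+2\rho^{-1}\partial_\rho$ and $\gamma(t)\coloneqq t(4+3t^2)(1+t^2)^{-3/2}$, we compute
\begin{align*}
(\partial_\tau-2)U_\delta&=\frac{\delta^2}2\,(\partial_\tau-2)(w^2)\,\frac{e_3\times y}S,\\
\Delta U_\delta&=\gamma(h_1/\delta)e_\varphi+\delta^2\Bigl(\frac12\Delta_5(w^2)-\frac{\rho^2}{S^2}\,\frac{\partial_\rho(w^2)}\rho-\frac{\delta^2w^2}{S^2}|\nabla w|^2\Bigr)\frac{e_3\times y}S.
\end{align*}
The three quotients involving $S$ are bounded, and their derivatives with respect to $X$ are $O(1/\delta)$. The remaining factors belong to $\OO^0$. Hence, up to errors $O(\delta)$ in $C^1(\overline{\R^3})$, the first field vanishes and the second equals $\Gamma\coloneqq\gamma(h_1/\delta)e_\varphi$.

The derivative of $\gamma$ is $(4+t^2)(1+t^2)^{-5/2}\in{]0,4]}$. So $\Gamma=\nabla\Psi(H_0)$ for a convex function $\Psi$ with $\nabla^2\Psi\leq4/\delta$, and $\gamma(h_1/\delta)\geq ch_1$. These two facts give
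\begin{equation}
[\Gamma]\cdot[H_0]\geq\frac\delta4|[\Gamma]|^2,\qquad[\Gamma]\cdot[H_0]\geq cN,\label{eq:lift2}
\end{equation}
with $c$ independent of $\delta$. By \eqref{eq:lift1}, we can fix $M$ such that $[B_0]\cdot[H_0]+\frac M2[\Gamma]\cdot[H_0]\geq cd^2$ for all $\delta$. The pair $(B,H)$ belonging to $U\coloneqq U_0+MU_\delta$ then satisfies
\[
[B]\cdot[H]\geq cd^2+\frac{M\delta}8|[\Gamma]|^2-C\delta d\,|[\Gamma]|-C\delta d^2\geq(c-C\delta)d^2
\]
by \eqref{eq:lift2}. It is coercive for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $U$ be as in Proposition \ref{prop:space}. Adding a constant and a homogeneous quadratic polynomial to $U$ shifts the two members of its pair by arbitrary constants. So we may assume that both vanish at $0$, and Lemma \ref{lem:law} provides $Z$. The potential
\begin{equation}
\mathbf U(x,t)\coloneqq-2t\,U\bigl(x/\sqrt{-2t}\bigr)\label{eq:potential}
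\end{equation}
is smooth on $Q$. We set $B\coloneqq-\curl\curl\mathbf U$, $H\coloneqq\partial_t\mathbf U$ and $E\coloneqq\curl H$. Then $(B,H)$ is the coercive pair evaluated at $X=x/\sqrt{|x|^2-2t}$. This proves \eqref{eq:max}, (a) and (b). The derivative of $B$ with respect to $X$ is invertible, so $\curl E=-\partial_tB\neq0$ at $t=0$. Now (c) follows from scaling and Fatou's lemma.
\end{proof}

\section{Homogeneous building blocks}

The aim of this section is the following proposition. Property (d) expresses that the potential mentioned in the introduction overcomes the diffusion. The family $(V_s)$ will allow us to reach the direction field of $k$ from that of the identity mapping.

\begin{prop}\label{prop:blocks}
There exist $\kappa>0$, numbers $0<\ell<1<\Lambda$ and a smooth family $(V_s)_{s\in[0,1]}$ of mappings $\R^2\setminus\{0\}\to\R^2$, homogeneous of degree $2$, such that with
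\[
\beta_s\coloneqq\LL V_s,\qquad\Sigma\coloneqq\{(\rho,z)\neq0\,;\,-2\Lambda|\rho|\leq z\leq\ell|\rho|\}
\]
the following statements hold.
\begin{enumerate}[(a)]
\item $V_s\cdot\beta_s>0$ everywhere.
\item On $\Sigma$ we have $V_s\cdot\partial_\vartheta\beta_s=0$ and $\partial_\vartheta V_s\cdot\partial_\vartheta\beta_s>0$.
\item For $\rho>0$, the vector $V_s$ is a positive multiple of $(1,\phi_s(z/\rho))$, where $\phi_s'>0$. Outside the interior of $\Sigma$ it is a positive multiple of $y$. For $s=0$ the latter holds everywhere.
\item There is a smooth mapping $k$, homogeneous of degree $0$ and pointwise a positive multiple of $V_1$, with $k\cdot\LL k>0$ everywhere.
\end{enumerate}
\end{prop}

For $\rho>0$ we use the variable $\zeta=z/\rho$ and the operator $D\coloneqq\zeta\frac{\d}{\d\zeta}$. For functions $f,g$ of $\zeta$ we have
\begin{equation}
\LL\bigl(\rho^d(f,g)\bigr)=\rho^{d-2}\bigl(f''+\kappa((d-D)^2-1)f,\ (d-D)^2g\bigr).\label{eq:hom}
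\end{equation}
We abbreviate
\[
Wg\coloneqq\bigl((2-D)^2g\bigr)'=(1-D)^2g'=g'-\zeta g''+\zeta^2g'''.
\]
The same letters $D$ and $W$ are used for functions of another real variable $\xi$.

\begin{lem}\label{lem:psi}
There is a smooth non-decreasing function $\psi$ on $\R$ with $\psi=-1$ near $]-\infty,-1]$ and $\psi=0$ on $[1,\infty[$, such that
\[
W\psi\geq0,\qquad\psi'(0)>0,\qquad\int_\R\psi\,D^2\psi\,\d\xi>0.
\]
\end{lem}

\begin{proof}
If $\psi'(\xi)=|\xi|\,j_\pm(\log|\xi|)$ for $\pm\xi>0$, then $W\psi=|\xi|\,j_\pm''(\log|\xi|)$. We choose smooth convex functions $j_-,j_0,j_1$ with
\[
j_-(t)=\begin{cases}\e^{-t},&t\leq0,\\0,&t\geq2,\end{cases}\qquad
j_0(t)=\begin{cases}\e^{-t},&t\leq-2,\\\e^{-5t/2},&t\geq0,\end{cases}\qquad
j_1(t)=\begin{cases}\e^{-5t/2},&t\leq0,\\0,&t\geq1.\end{cases}
\]
They exist because in each case the slope of the chord across the gap lies strictly between the slopes at its ends. For $N>0$ let $j_+=j_0$ on $]-\infty,N]$ and $j_+=\e^{-5N/2}j_1(\cdot-N)$ on $[N,\infty[$. Then $\psi'\geq0$ is smooth, compactly supported and equal to $1$ near $0$. Let $\psi$ be its primitive vanishing at $+\infty$. On $[1,\e^N]$ we have $\psi=-2\xi^{-1/2}+\text{const}\cdot\e^{-N/2}$ and $D^2\psi=-\frac12\xi^{-1/2}$. This interval contributes $N+O(1)$ to the integral, and its complement contributes $O(1)$. We fix a large $N$, dilate $\psi$ and multiply it by a positive constant.
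\end{proof}

The next lemma is the core of the construction. It treats the limit case $\kappa=0$.

\begin{lem}\label{lem:ode}
There exist $0<2\ell<1<\Lambda$ and a smooth family $(f_s,g_s)_{s\in[0,1]}$ of functions on $[-3\Lambda,2\ell]$ such that each $(f,g)=(f_s,g_s)$ and $\phi=\phi_s\coloneqq g_s/f_s$ satisfy:
\begin{enumerate}[(i)]
\item $ff'''+g\,Wg=0$.
\item The functions $f$, $Wg$, $\phi'$ and $ff''+g\,(2-D)^2g$ are positive.
\item $\phi(\zeta)=\zeta$ outside $]-2\Lambda,\ell[$, and $Df<f$ at both end points. Moreover, $\phi_0(\zeta)=\zeta$ everywhere.
\end{enumerate}
If $\phi_1$ is extended by $\phi_1(\zeta)=\zeta$, then in addition:
\begin{enumerate}[(i)]
\setcounter{enumi}{3}
\item The largest Dirichlet eigenvalue of $\lambda\mapsto\lambda''+\phi_1D^2(\phi_1\lambda)$ on $[-3\Lambda,1]$ is positive.
\end{enumerate}
\end{lem}

\begin{proof}
We take $\ell\coloneqq\eta/\Lambda$, where first $\eta$ is chosen small and then $\Lambda$ large. The constants $c,C$ do not depend on $\eta$, $\Lambda$ or the parameter of the family.

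\emph{Step 1: an explicit solution.} Let $R\coloneqq\sqrt{1+\zeta^4}$ and $p_*\coloneqq(R+\zeta^2)^{-1/2}$, so that $p_*'=-\zeta p_*/R$. Let $f_*$ be the solution of $f_*''=p_*/R$ which tends to $0$ at $-\infty$, and put $g_*\coloneqq\zeta f_*$. Differentiation gives
\[
f_*-Df_*=p_*,\quad(2-D)^2g_*=\frac\zeta{p_*R},\quad w_*\coloneqq Wg_*=\frac{p_*(R+2\zeta^2)}{R^3},\quad f_*'''=-\zeta w_*.
\]
So $(f_*,g_*)$ satisfies (i), and $f_*(0)=w_*(0)=1$. On $]-\infty,0]$ the derivative $f_*^{(j)}$ is positive and comparable to $(1+|\zeta|)^{-1-j}$ for $j=0,1,2$. Furthermore, $|D^jw_*|\leq C(1+|\zeta|)^{-5}$ for $j\leq3$.

\emph{Step 2: modification for $\zeta<0$.} The operator
\[
\II w(\zeta)\coloneqq\int_1^\infty w(t\zeta)\,t^{-2}\log t\,\d t
\]
preserves positivity and constants, commutes with $D$ and satisfies $(1-D)^2\II w=w$. The equation $(1-D)^2v=0$ has no bounded solution $v\neq0$ on $]-\infty,0[$, and so $g_*'=\II w_*$.

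We let a weight $\theta$ run along the two line segments from $1$ to $1-\chi/2$ and from there to
\[
\theta_1\coloneqq1-(1-\Lambda^{-5})\chi(\cdot/\Lambda).
\]
We parametrise this path smoothly by $s\in[0,1]$. Note that $0<\theta\leq1$ and $|D^j\theta|\leq C$ for $j\leq3$. Let $(\bar f,\bar g)$ agree with $(f_*,g_*)$ for $\zeta\leq-2\Lambda$ and solve
\[
\bar g'=\II(\theta w_*),\qquad\bar f\bar f'''=-\bar g\,\theta w_*\qquad(\zeta<0).
\]
Then $W\bar g=\theta w_*$ and $-C\leq\bar g\leq g_*<0$. As $\zeta\to0-$, the function $\bar g$ tends to $-a$, where
\[
a\coloneqq\frac14\int_{-\infty}^0(1-\theta)w_*\,\d\zeta\in[0,C].
\]
The quotient $q\coloneqq(\bar g+a)/\zeta=\int_0^1\bar g'(t\zeta)\,\d t$ satisfies $|D^jq|\leq C$ for $j\leq3$. The functions $\bar f,\bar f',\bar f''$ are positive and increasing. Hence, on $[-2\Lambda,0[$,
\begin{equation}
\bar f\geq c/\Lambda,\qquad0\leq\bar f'''\leq C\Lambda\,\theta w_*.\label{eq:third}
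\end{equation}
So $\bar f$ exists up to $0$, and by Taylor's formula $n\coloneqq\bar f(0)$ satisfies
\begin{equation}
c/\Lambda\leq n\leq C\Lambda.\label{eq:n}
\end{equation}
On $[-\Lambda^{-2/3},0]$ we have $0<\bar f\leq n$ and $|\bar f'''|\leq C\Lambda^2n$. By interpolation, $\bar f^{(j)}\leq C\Lambda^{2j/3}n$ on this interval for $j=1,2$.

\emph{Step 3: return to $\phi(\zeta)=\zeta$.} Since $W\psi(0)=\psi'(0)>0$, there is a compact interval $K\subseteq{]-1,0[}$ on which $W\psi>0$. Let $\omega$ be a smooth function which is $1$ to the left and $0$ to the right of $K$. For $\zeta\leq-\ell$ we set $(f,g)\coloneqq(\bar f,\bar g)$. For $\xi\coloneqq\zeta/\ell\in[-1,2]$ we continue $f$ as the solution of (i), where
\begin{equation}
g\coloneqq a\psi(\xi)+\zeta\bigl(\omega(\xi)q+(1-\omega(\xi))f\bigr).\label{eq:closing}
\end{equation}
Near $\xi=-1$ this is $\bar g$, so the continuation is smooth. As functions of $\xi$, the quantities $F\coloneqq f/n$ and $G\coloneqq\ell g/n$ satisfy $FF'''+G\,WG=0$. Here $G$ is the sum of $\ell^2\xi(1-\omega)F$ and a given function of $C^3$-norm at most $C\ell/n\leq C\eta$. As long as $F$ is close to $1$ in $C^2$, the equation can therefore be solved for $F'''$ and gives $F'''=O(\eta^2)$. By Step 2, the data $(F,F',F'')$ at $\xi=-1$ are $(1,0,0)+O(\Lambda^{-1/3})$. Thus the solution exists on $[-1,2]$, depends smoothly on $s$, and
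\begin{equation}
\|F-1\|_{C^3[-1,2]}\leq C(\eta^2+\Lambda^{-1/3}).\label{eq:flat}
\end{equation}
For $\theta=1$ we have $a=0$ and $q=f_*$, and we recover $(f_*,g_*)$. The inequality $Df<f$ holds at $-3\Lambda$ because $p_*>0$, and at $2\ell$ by \eqref{eq:flat}. This proves (i), (iii) and $f>0$.

\emph{Step 4: the inequalities in (ii).} To the left of $K$ we have $g=\bar g+a(1+\psi)$, and hence $Wg\geq\theta w_*>0$. In general, by \eqref{eq:closing},
\begin{equation}
Wg=\frac a\ell\,W\psi+W\bigl(\xi(\omega q+(1-\omega)nF)\bigr),\label{eq:Wg}
\end{equation}
where on the right-hand side $W$ acts in $\xi$. Since $W\xi=1$, this is positive to the right of $K$ by \eqref{eq:flat}. On $K$ we distinguish two cases.

First let $\theta=1-t\chi$ with $0\leq t\leq t_0$. Then $\bar f$ and $\bar g$ do not depend on $\Lambda$. We have $n\to1$ as $t\to0$, and $q(\ell\,\cdot)\to1-t$ in $C^3(K)$ as $\ell\to0$, uniformly in $t$. So the last term of \eqref{eq:Wg} is close to $1$, provided the absolute constant $t_0>0$ is small. For all other weights we have $a\geq c$. Then the first term of \eqref{eq:Wg} is at least $c\Lambda/\eta$, while the second is $O(\Lambda)$ by \eqref{eq:n}. Hence $Wg\geq c/\ell$ on $K$ in this second case.

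Thus $Wg>0$ everywhere. For $\zeta\leq0$ it follows that $g'=\II Wg>0$. So $g$ and $(2-D)^2g$ increase on $]-\infty,0]$ to the values $a\psi(0)\leq0$ and $4a\psi(0)$, respectively. By (i) we get $f'''\geq0$, and therefore $f',f''>0$. This proves (ii) for $\zeta\leq0$.

We also obtain $f''(0)\geq c/\Lambda=c\ell/\eta$. In the first case this follows from $f''(0)\geq f_*''(-2)$. In the second case we integrate $f'''\geq c/(\ell n)$ over $\ell K$ and use \eqref{eq:n}. On $[0,2\ell]$ we have $g=a\psi+\zeta f$, where $\psi\leq0$ and $(2-D)^2\psi\leq0$. Using \eqref{eq:flat} and $a+\ell n\leq C$, we find there
\[
f'''\geq-\zeta\,Wg\geq-C,\qquad g\,(2-D)^2g\geq-C\ell n.
\]
For small $\eta$ this yields $f''\geq c\ell/\eta$ and $ff''+g\,(2-D)^2g>0$. Finally, $f'>0$ implies $\phi'=1+a(\psi(\cdot/\ell)/f)'\geq1$.

\emph{Step 5: the eigenvalue.} Let $\theta=\theta_1$ and $\phi=\phi_1$. Then $\theta w_*$ and $D(\theta w_*)$ are $O(\Lambda^{-5})$ on $]-\infty,0]$, and so are $\bar g'$ and $D\bar g'$. From \eqref{eq:third} we get $\bar f^{(j)}\leq C\Lambda^{-1-j}$ on $[-2\Lambda,0]$ for $j=0,1,2$. Since $a\geq c$, it follows that $a/n$ is comparable to $\Lambda$ and that
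\[
c\Lambda\leq|\phi|\leq C\Lambda\ \text{ on }[-1,0],\qquad|D^2\phi|\leq C|\zeta|\ \text{ on }[-1,-\ell].
\]
Put $p\coloneqq1+\zeta^2\phi^2$ and $\mu(\zeta)\coloneqq\exp(-\int_0^\zeta t\phi(t)^2/p(t)\,\d t)$. Then
\[
\mu\bigl(\lambda''+\phi D^2(\phi\lambda)\bigr)=(\mu p\lambda')'+\mu(\phi D^2\phi)\lambda.
\]
By the Rayleigh principle it suffices to find a Lipschitz function $\lambda$, supported in $[-1,1]$, with
\begin{equation}
\int\mu(\phi D^2\phi)\lambda^2\,\d\zeta>\int\mu p(\lambda')^2\,\d\zeta.\label{eq:ray}
\end{equation}
We take $\lambda=-\log|\zeta|/\log\Lambda$ on $[-1,-1/\Lambda]$, $\lambda=1$ on $[-1/\Lambda,0]$ and $\lambda=1-\zeta$ on $[0,1]$. We have $\mu\leq1$ everywhere, $\mu\leq C/(1+\Lambda|\zeta|)$ on $[-1,0]$ and $p\leq C$ on $[0,1]$. So the right-hand side of \eqref{eq:ray} is at most $C+C\Lambda/\log\Lambda$, and the integrand on the left is bounded by $C$ outside $[-\ell,2\ell]$. By \eqref{eq:closing} and \eqref{eq:flat}, the function $\frac na\phi(\ell\,\cdot)$ is close to $\psi$ in $C^2[-1,2]$. Moreover, $\mu\lambda^2$ is close to $1$ on $[-\ell,2\ell]$. By Lemma \ref{lem:psi}, this interval contributes at least
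\[
\frac12\Bigl(\frac an\Bigr)^2\ell\int_\R\psi\,D^2\psi\,\d\xi\geq c\eta\Lambda
\]
to the left-hand side. For fixed $\eta$ and large $\Lambda$, we obtain \eqref{eq:ray}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:blocks}]
We keep the functions $\phi=\phi_s$ from Lemma \ref{lem:ode}, extended by $\phi(\zeta)=\zeta$. By \eqref{eq:hom}, for $V=\rho^2f\,(1,\phi)$ the condition $V\cdot\partial_\vartheta\LL V=0$ reads
\[
\bigl(f''+\kappa((2-D)^2-1)f\bigr)'+\phi\,W(\phi f)=0.
\]
This is a linear equation of third order with leading coefficient $1+\kappa\zeta^2+\zeta^2\phi^2$. For $\kappa=0$ it is solved by $f_s$. We solve it on $[-3\Lambda,2\ell]$ for small $\kappa>0$ with the same initial data. Uniformly in $s$, we still have $f>0$, $W(\phi f)>0$, $V\cdot\LL V>0$, and $Df<f$ near the end points. Moreover,
\begin{equation}
\frac{\d}{\d\zeta}\LL V=W(\phi f)\,(-\phi,1),\label{eq:tangent}
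\end{equation}
which together with $\phi'>0$ gives (b).

Next, let $\lambda$ be a positive eigenfunction for the eigenvalue in (iv). It has simple zeros at the end points, and so $D\lambda<-\lambda$ near them. On a slightly shorter interval, $k\coloneqq\lambda\,(1,\phi_1)$ satisfies $k\cdot\LL k>0$ if $\kappa$ is small.

It remains to continue $V$ and $k$ to the axis. Both have the form $Y=\rho^d\lambda\,(1,\phi)$ with $d\in\{0,2\}$, where $\phi(\zeta)=\zeta$ and $D\lambda<(d-1)\lambda$ near the end points. The inequality $Y\cdot\LL Y>0$ means $\mathcal P\lambda>0$ for a linear second order operator $\mathcal P$ with positive leading coefficient. The function $\lambda_\eps\coloneqq|\zeta|^{d-1}(1+\eps\zeta^{-2})$ corresponds to $Y_\eps=|z|^{d-1}(1+\eps\rho^2/z^2)\,y$, which is smooth for $z\neq0$. It satisfies
\[
|z|^{3-d}\,y\cdot\LL Y_\eps=(d-1)(d-2)\rho^2+\eps\bigl(8\kappa\rho^2+(d-3)(d-4)\rho^4z^{-2}+4z^2\bigr)>0.
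\]
Near each end we choose a point outside $[-2\Lambda,\ell]$, and we multiply $\lambda_\eps$ by the constant which makes it equal to $\lambda$ there. For small $\eps$ the two graphs cross transversally, and the multiple of $\lambda_\eps$ is the larger function on the side of the axis. We join the two functions by $\max_\delta$. By convexity, $\mathcal P$ applied to the regularised maximum is at least a convex combination of the two positive values of $\mathcal P$, up to an error $O(\delta)$. So the inequality persists for small $\delta$. The numbers $\eps$ and $\delta$ can be chosen independently of $s$. Reflection in $\rho$ completes the proof.
\end{proof}

\section{Construction of the planar profile}

Throughout this section we use the objects from Proposition \ref{prop:blocks}. We include in $\Sigma$ its points at infinity, so that $\Sigma$ consists of two sectors which are closed in $\overline{\R^2}\setminus\{0\}$.

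\begin{defn*}
A field of quadratic forms is \emph{admissible}, if it is positive on all non-zero radial vectors and positive definite at the points of $\Sigma$.
\end{defn*}

We first construct a mapping for which $\d b\cdot\d h$ is admissible. Afterwards we add a large multiple of the gradient of a convex function to $b$. This supplies the missing positivity outside $\Sigma$ and allows us to smooth the mapping at the origin.

\begin{lem}\label{lem:adm}
There exist $\alpha,\eps\in{]0,1[}$ and a smooth mapping $u$ on $\R^2\setminus\{0\}$, of class $\OO^2$ near infinity, such that its pair \eqref{eq:pair} satisfies:
\begin{enumerate}[(a)]
\item $u=-\eps y+r^\alpha V_0$ near $0$, and $G_0\coloneqq\d\LL(r^\alpha V_0)\cdot\d y$ is admissible on $\R^2\setminus\{0\}$.
\item $G\coloneqq\d b\cdot\d h$ is admissible on $\overline{\R^2}\setminus\{0\}$.
\item Outside the interior of $\Sigma$, the vector $h$ is a positive multiple of $y/r$. At infinity, $h$ is a positive multiple of $k$.
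\item $[b]\cdot[h]>0$ for distinct points at infinity in the same sector of $\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: from $V_0$ to $V_1$.} Choose a smooth function $p$ with $p'>0$, $p(t)=\e^t$ for $t\leq0$ and $p(t)=3-\e^{-t}$ for $t\geq1$. Then $|p''|+|p'''|\leq Cp'\leq Cp$. Choose a smooth function $s\colon\R\to[0,1]$ with $s(t)=0$ for $t\leq-1$ and $s(t)=1$ for $t\geq0$. We start with
\[
u\coloneqq p(\alpha\tau)\,V_{s(\alpha^2\tau)}
\]
and omit the arguments. Since $p=p'$ wherever $s'\neq0$, we have
\[
h=\alpha p'\,(V+\alpha s'\,\partial_sV),\qquad b=p\beta+O(\alpha p'),\qquad\partial_\tau b=\LL h=\alpha p'(\beta+O(\alpha)).
\]
These estimates are uniform and may be differentiated in $\vartheta$. Moreover, $\partial_\tau h/(\alpha p')$ is the sum of $(2+\alpha p''/p')V$ and a term $O(\alpha r^2)$ which vanishes for $\tau\geq0$. In the coordinates $(\tau,\vartheta)$, the form $G/(\alpha p'r^2)$ therefore has the diagonal entries
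\[
\alpha p'\bigl(2r^{-2}V\cdot\beta+O(\alpha)\bigr),\qquad p\bigl(r^{-2}\partial_\vartheta V\cdot\partial_\vartheta\beta+O(\alpha)\bigr).
\]
On $\Sigma$ its off-diagonal entry is $O(\alpha p')$, because $V\cdot\partial_\vartheta\beta=0$. Its determinant there is at least $c\alpha pp'-C(\alpha p')^2$. So $G$ is admissible for small $\alpha$. Since $y$ is a positive multiple of $V_0$, the same computation with $y$ in place of $h$ shows that $G_0$ is admissible. We fix such an $\alpha$, so small that also the first statement in (c) holds. From now on $V=V_1$ and $\beta=\beta_1$. For large $r$ we have $u=3V-r^{-\alpha}V$ and $h=\alpha r^{-\alpha}V$.

\emph{Step 2: stopping the growth of $h$.} For a scalar function $F$ we have
\[
k\cdot\LL(Fk)=F\,k\cdot\LL k+\rho^{-1}\dive(\rho A\nabla F),\qquad A\coloneqq\operatorname{diag}(\kappa k_1^2+k_2^2,\,k_1^2).
\]
The function $e_\vartheta\cdot Ae_\vartheta$ is positive everywhere, including the axis. Let $\gamma(\vartheta)$ be a primitive of $-e_\vartheta\cdot Ae_r/e_\vartheta\cdot Ae_\vartheta$. This quotient is odd, so $\gamma$ is periodic and even. For $R\coloneqq r\e^{\gamma}$ we obtain $A\nabla\log R=a\,y/r^2$ with a bounded function $a=a(\vartheta)\geq0$. If $F$ is a function of $\log R$, then
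\[
r^2\,k\cdot\LL(Fk)=F\,r^2k\cdot\LL k+a\,(F''+F').
\]
By Proposition \ref{prop:blocks} (d), there is $\eps_0>0$ such that this is positive whenever $F,F'>0$ and $F''\geq-\eps_0F$. We choose $F$ by prescribing $F'/F$ as a positive function with derivative at least $-\eps_0$, equal to $2-\alpha$ near $-\infty$ and to $\e^{-2t}$ near $+\infty$. Up to constant factors, $Fk$ equals $R^{2-\alpha}k$ for small $r$ and $\exp(-R^{-2}/2)\,k$ for large $r$.

For small $r$, both $Fk$ and $\alpha r^{-\alpha}V$ are positive multiples of $k$, homogeneous of degree $2-\alpha$, and $k\cdot\LL$ is positive on both. We interpolate between them by a cut-off function which varies slowly in $\tau$. This gives a mapping $\tilde h$, smooth on $\overline{\R^2}\setminus\{0\}$, which equals $\alpha r^{-\alpha}V$ for $r\leq r_0$ and $Fk$ for large $r$. Both $\tilde h$ and $\partial_\tau\tilde h$ are positive multiples of $k$, and $k\cdot\LL\tilde h>0$.

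Let $\tilde u$ solve $(\partial_\tau-2)\tilde u=\tilde h$ with $\tilde u=-r^{-\alpha}V$ for $r\leq r_0$. The derivative of $\tilde u/r^2$ with respect to the coordinate $r^{-2}$ is $-\tilde h/2$, so $\tilde u$ is of class $\OO^2$ near infinity. On the corresponding radial vector $-\frac12r^2\partial_\tau$, the form $\d\LL\tilde u\cdot\d\tilde h$ has the value
\[
\tfrac14\,(r^2\LL\tilde h)\cdot(r^2\partial_\tau\tilde h).
\]
This is positive, also at infinity.

For large $N$, we replace $u$ by $3V+N^{2-\alpha}\tilde u(\cdot/N)$ on $\{r\geq\e^{1/\alpha}\}$. This changes $u$ only for $r\geq Nr_0$. In the variable $y/N$, the new form $G$ is a positive multiple of
\[
3N^\alpha\,\d\beta\cdot\d\tilde h+\d\LL\tilde u\cdot\d\tilde h.
\]
The first form vanishes on radial vectors. On $\Sigma$ it is a positive multiple of $\d\vartheta^2$ by Proposition \ref{prop:blocks} (b). Hence Lemma \ref{lem:finsler} gives (b) for large $N$.

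Write $k=\lambda\,(1,\phi)$ and, according to \eqref{eq:tangent}, $\beta'=w\,(-\phi,1)$ with $w>0$. For $\zeta_1,\zeta_2\in[-2\Lambda,\ell]$ we have
\[
(\beta(\zeta_2)-\beta(\zeta_1))\cdot k(\zeta_2)=\lambda(\zeta_2)\int_{\zeta_1}^{\zeta_2}w(t)(\phi(\zeta_2)-\phi(t))\,\d t\geq c|\zeta_2-\zeta_1|^2.
\]
Exchanging the two points and adding, we get $[\beta]\cdot[k]\geq c|\zeta_2-\zeta_1|^2$. At infinity $b=3\beta+O(N^{-\alpha})$ in $C^1$, and (d) follows.

\emph{Step 3: the linear term.} Choose $r_1$ such that $u=r^\alpha V_0$ for $r\leq2r_1$, and subtract $\eps\chi(r/r_1)y$ from $u$. For $r\leq r_1$ this adds $\eps y$ to $h$ and $\eps G_0$ to $G$. On the compact annulus $r_1\leq r\leq2r_1$ it is a small perturbation. So all assertions hold for small $\eps$.
\end{proof}

We now construct the convex function. The essential point is that its gradient can be added to $b$ with an arbitrarily small change of $h$.

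\begin{lem}\label{lem:convex}
There exist convex functions $\Phi_0,\Phi$ on $\R^2$ and mappings $v^\delta\in\OO^2$, for small $\delta>0$, with the following properties.
\begin{enumerate}[(a)]
\item $\Phi_0$ is homogeneous of degree $1$. Away from $0$ it is smooth and positive, and $\nabla^2\Phi_0=0$ precisely on $\Sigma$.
\item $\Phi$ is smooth and equals $\Phi_0$ for $r\geq R_0$, for some $R_0>2$. At each point $\nabla^2\Phi$ is positive definite or equal to $\nabla^2\Phi_0$, and the former holds for $r\leq2$.
\item The mappings $\LL v^\delta-(\nabla\Phi)(\cdot/\delta)$ and $(\partial_\tau-2)v^\delta$ are $O(\delta|\log\delta|)$ in $C^1(\overline{\R^2})$. The second one vanishes for $r\geq2$.
\end{enumerate}
\end{lem}

\begin{proof}
For $p,q>0$ let $\Phi_{p,q}\coloneqq\omega\,m(\rho/\omega)$, where $\omega=pz$ for $z>0$ and $\omega=q|z|$ for $z<0$. This function equals $|\rho|$ for $|\rho|\geq\omega$ and thus extends across $z=0$. It is convex and homogeneous of degree $1$, and its Hessian is non-zero exactly for $|\rho|<\omega$.

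Regard $(\rho,\varphi,\sqrt\kappa\,z)$ as cylindrical coordinates of $x\in\R^3$. The first component of an equation $\LL v=\nabla\Phi$ then becomes
\begin{equation}
\kappa\Delta(v_1\cos\varphi)=\partial_\rho\Phi\,\cos\varphi.\label{eq:poisson}
\end{equation}
If the right-hand side is homogeneous of degree $0$, there is a solution homogeneous of degree $2$, provided the right-hand side is orthogonal on the unit sphere to the harmonic polynomials of degree $2$. Only $x_1x_3$ has to be considered. For $\Phi_{p,q}$ this inner product has the form $I(p)-I(q)$, and $I$ is strictly decreasing because $\partial_\rho\Phi_{p,q}=m'(\rho/\omega)$. Let $p\coloneqq1/\ell$ and $q\coloneqq1/(2\Lambda)<p$. Then there is $t>0$ such that
\[
\Phi_0\coloneqq\Phi_{p,q}+t\,\Phi_{q/2,q}
\]
satisfies the orthogonality condition. It also satisfies (a). For large $C$ and small $c$, the function $\Phi\coloneqq\max_1(\Phi_0,C+c\langle y\rangle)$ satisfies (b).

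Next we solve $\LL v=\nabla\Phi$ and estimate $j\coloneqq(\partial_\tau-2)v$. For \eqref{eq:poisson} we add to the homogeneous solution for $\Phi_0$ the Newton potential of the bounded, compactly supported difference of the right-hand sides. The sum is smooth by elliptic regularity, and $\nabla^ij_1=O(r^{-1-i})$ at infinity for all $i\geq0$. For the second component we set
\[
v_2(\rho,z)\coloneqq\rho^2\int_0^1t\log(1/t)\,(\partial_z\Phi)(t\rho,z)\,\d t,
\]
so that $\Delta_\rho v_2=\partial_z\Phi$. For $|z|\geq R_0$ this function is homogeneous of degree $2$, and $j_2=0$. If $z$ is bounded and $|\rho|$ is large, then $\partial_z\Phi=0$. Hence $j_2=a_1(z)\log|\rho|+a_2(z)$ for large $|\rho|$, with $a_1,a_2\in C_c^\infty(\R)$.

Define $v^\delta\coloneqq\delta^2v(\cdot/\delta)$ for $r\leq1$, and continue it by solving
\[
(\partial_\tau-2)v^\delta=j^\delta\coloneqq\chi(r)\,\delta^2j(\cdot/\delta).
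\]
Then $v^\delta$ is homogeneous of degree $2$ for $r\geq2$. The above estimates show that $j^\delta=O(\delta|\log\delta|)$ in $C^1$. They also give $\LL j^\delta=O(\delta|\log\delta|)$ in $C^1$ on $1\leq r\leq2$, since the second component of $\LL$ contains no $z$-derivatives. The difference $\LL v^\delta-(\nabla\Phi)(\cdot/\delta)$ vanishes for $r\leq1$, and its $\tau$-derivative is $\LL j^\delta$ for $r\geq1$. This proves (c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:plane}]
Let $u,b,h,G,G_0$ be as in Lemma \ref{lem:adm}. We will show that
\[
u^\delta\coloneqq u^\circ+Mv^\delta,\qquad u^\circ\coloneqq u-\chi(r/\delta)\,r^\alpha V_0,
\]
satisfies the assumptions of Lemma \ref{lem:global}, if first $M$ is chosen large and then $\delta$ small. Note that $u^\circ=-\eps y$ near $0$, so that $u^\delta\in\OO^2$. We denote the associated pairs by $(b^\delta,h^\delta)$ and $(b^\circ,h^\circ)$.

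\emph{Points at infinity.} By Lemma \ref{lem:adm} (c) and Proposition \ref{prop:blocks} (c), the mapping $h$ sends distinct points at infinity to distinct rays. It preserves both sectors of $\Sigma$ and each ray outside $\Sigma$. Hence $\nabla\Phi_0(y)=\nabla\Phi_0(h(y))$ at infinity, and $[\nabla\Phi_0]\cdot[h]\geq0$. Equality requires $\Phi_0$ to be affine on the segment between the two values of $h$. By Lemma \ref{lem:convex} (a), the two points then coincide or lie in the same sector of $\Sigma$.

After division by $|X-X'|^2$, both $[\nabla\Phi_0]\cdot[h]$ and $[b]\cdot[h]$ extend continuously to all pairs of points at infinity. The first quotient vanishes only for pairs in the same sector of $\Sigma$. There the second one is positive by Lemma \ref{lem:adm} (b) and (d). Lemma \ref{lem:finsler} gives $[b+M\nabla\Phi_0]\cdot[h]\geq c|X-X'|^2$ for large $M$. By Lemma \ref{lem:convex} (c), the same holds for $(b^\delta,h^\delta)$ if $\delta$ is small.

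\emph{The region $r\geq R_0\delta$.} Here $u^\circ=u$. Let $P\coloneqq\d\nabla\Phi_0\cdot\d h$. This form vanishes on $\Sigma$. Outside $\Sigma$ we have $h=\lambda y$ and $(\nabla^2\Phi_0)y=0$, so that $P=\lambda\nabla^2\Phi_0$. Thus $P\geq0$, and outside $\Sigma$ it vanishes only on radial vectors, also at infinity. Near $0$ we have $G=\eps G_0+O(r^{2\alpha})$ and $\lambda\geq\eps$. By homogeneity,
\[
G+\tfrac M2P\geq\eps r^{\alpha-1}\bigl(G_0+\tfrac M2\nabla^2\Phi_0\bigr)(y/r)-Cr^{2\alpha}
\]
for small $r$. We apply Lemma \ref{lem:finsler} first on the unit circle and then on the complement of a small disc. For large $M$, which we now fix, it follows that $G+\frac M2P\geq c$ on $\overline{\R^2}\setminus\{0\}$.

\emph{The region $r\leq R_0\delta$.} Put $A\coloneqq\delta^{-1}(\nabla^2\Phi)(\cdot/\delta)$. Here $\d h^\circ=\eps\,\d y+O(\delta^{1+\alpha})$, and therefore
\[
\delta^{1-\alpha}\bigl(\d b^\circ\cdot\d h^\circ+\tfrac M2\eps A\bigr)=\eps\bigl(G_1+\tfrac M2\delta^{-\alpha}\nabla^2\Phi\bigr)(y/\delta)+O(\delta^{1+\alpha}),
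\]
where $G_1\coloneqq\d\LL((1-\chi(r))r^\alpha V_0)\cdot\d y$. The form $G_1$ is smooth and equals $G_0$ for $r\geq2$. By Lemma \ref{lem:convex} (b), it is positive on the kernel of $\nabla^2\Phi$. So Lemma \ref{lem:finsler} shows that $\d b^\circ\cdot\d h^\circ+\frac M2\eps A\geq c$ for small $\delta$.

\emph{The error terms.} Let $P^\delta\coloneqq P$ for $r\geq R_0\delta$ and $P^\delta\coloneqq\eps A$ otherwise. We have shown that
\begin{equation}
\d b^\circ\cdot\d h^\circ+\tfrac M2P^\delta\geq c\quad\text{on }\overline{\R^2},\label{eq:margin}
\end{equation}
uniformly for small $\delta$. Let $e$ be a unit tangent vector. By Lemma \ref{lem:convex} (c),
\[
Ae\cdot\partial_eh^\delta=P^\delta(e)+Ae\cdot e',
\]
where $e'=O(\delta|\log\delta|)$ vanishes for $r\geq2$. For $r\leq2$ we have $|Ae|^2\leq\|A\|\,Ae\cdot e\leq C\delta^{-1}P^\delta(e)$. Consequently,
\[
Ae\cdot\partial_eh^\delta\geq\tfrac12P^\delta(e)-C\delta|\log\delta|^2.
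\]
Since $\d b^\circ=O(\delta^{\alpha-1})$ and $\d h^\delta=O(1)$, the remaining terms in $\d b^\delta\cdot\d h^\delta-\d b^\circ\cdot\d h^\circ$ are $O(\delta^\alpha|\log\delta|)$. By \eqref{eq:margin}, the form $\d b^\delta\cdot\d h^\delta$ is positive definite on $\overline{\R^2}$ for small $\delta$. Lemma \ref{lem:global} completes the proof.
\end{proof}

\section{An application to the boundary value problem}

We return to the setting of \cite[Section 5]{Tr}. Let $\Omega\subseteq\R^3$ be a domain and let $\curl_0$ be the closure of $\curl$ on $C_c^\infty(\Omega)^3$ in $L_2(\Omega)^3$. Assume that $\ran(\curl_0)$ is closed, as is the case for bounded Lipschitz domains. Denote by $\tilde\curl$ the restriction of the maximal operator $\curl$ to those fields whose rotation lies in $\ran(\curl_0)$. This operator encodes the boundary conditions. For $\nu>0$ let $L_{2,\nu}$ denote the $L_2$-space on $\R$ with weight $\e^{-2\nu t}$.

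A material law $Z$ acts on $L_2(\Omega)^3$ as a Lipschitz-continuous, strongly monotone mapping. It is proved in \cite{Tr} that for each $J\in L_{2,\nu}(\R;L_2(\Omega)^3)$ there is exactly one $(\tilde E,H)\in L_{2,\nu}(\R;L_2(\Omega)^6)$ with
\begin{equation}
\bigl((\tilde E,H),(-J,0)\bigr)\in\overline{\partial_t\begin{pmatrix}1&0\\0&0\end{pmatrix}+\begin{pmatrix}0&-\tilde\curl\\\tilde\curl&Z\end{pmatrix}}.\label{eq:incl}
\end{equation}
The solution depends causally on $J$: if two currents agree up to some time, then so do the solutions. The remaining fields in \eqref{eq:max} are $E=\partial_t\tilde E$ and $B=-\curl\tilde E$.

\begin{thm}\label{thm:bvp}
Let $Z$ be the material law from Theorem \ref{thm:main}, let $\Omega$ be as above and $x_0\in\Omega$. Then there is a solenoidal current $J\in C_c^\infty(\Omega\times{]-1,1[})^3$, vanishing near $(x_0,0)$, such that the solution of \eqref{eq:incl} has the following properties. It vanishes for $t\leq-1$ and is smooth for $t<0$. Near $(x_0,0)$ it coincides, for $t<0$, with a translate of the solution in Theorem \ref{thm:main}. In particular, $B$ and $H$ have no representatives which are continuous at $(x_0,0)$, and $E$ is unbounded in every neighbourhood of this point.
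\end{thm}

\begin{proof}
We may assume $x_0=0$. Let $\mathbf U$ be the potential \eqref{eq:potential} and let $\chi_0\in C_c^\infty(\Omega\times{]-1,1[})$ equal $1$ near $(0,0)$. On $Q$ we define
\[
\tilde E\coloneqq\curl(\chi_0\mathbf U),\qquad H\coloneqq Z^{-1}(-\curl\tilde E),\qquad F\coloneqq H-\partial_t(\chi_0\mathbf U).
\]
The field $F$ is smooth, vanishes near $(0,0)$ and is supported in the support of $\chi_0$. So it extends to an element of $C_c^\infty(\Omega\times{]-1,1[})^3$ which vanishes near $(0,0)$. With $J\coloneqq\curl F$ we have
\begin{equation}
\partial_t\tilde E-\curl H=-J,\qquad\curl\tilde E+Z(H)=0\qquad(t<0).\label{eq:strong}
\end{equation}
Let $a<0$. We repeat the construction with $\chi_0$ multiplied by a function of $t$ which is $1$ for $t\leq a$ and $0$ for $t\geq a/2$. This gives a smooth, compactly supported solution of the equations in \eqref{eq:strong} on $\Omega\times\R$, and hence of \eqref{eq:incl}, for a current which equals $J$ up to time $a$. By uniqueness and causality, the solution of \eqref{eq:incl} for $J$ equals $(\tilde E,H)$ up to time $a$. Since $a<0$ was arbitrary, the assertion follows.
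\end{proof}

\begin{rem}
For a linear law the solution operator of \eqref{eq:incl} commutes with $\partial_t$, so that for $J$ as above all time derivatives of the solution are locally square integrable. This fails for nonlinear laws. In Theorem \ref{thm:bvp}, scaling gives $\|\partial_tE(\cdot,t)\|_{L_2(\Omega)}^2\geq c|t|^{-3/2}$ for small $t<0$, which is not integrable.
\end{rem}

\end{document}
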